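# Exact Simulation of Every Qubit Channel Using a Mixed Qutrit Environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a qubit that interacts unitarily with an environment, after which the environment is discarded. If the environment starts in a pure state, it needs four levels to produce an arbitrary qubit channel. In 1998, Terhal, Chuang, DiVincenzo, Grassl and Smolin showed that two levels do not suffice even with a mixed initial state, and they conjectured that three levels always do. We prove this conjecture. We also prove their numerical observation that the initial state can be taken to have rank at most two. The proof splits the channel into two channels of Kraus rank at most two that can share one environment level, and finds the splitting by deforming an ellipsoid. As an extension, we use semidefinite rank reduction to answer their question on shared environments at the level of rates: $n$ uses of any unital qubit channel can be simulated exactly with $n+O(\log n)$ environment qubits. The leading term is optimal whenever the channel has full Kraus rank.

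## I. Introduction

Every quantum channel can be produced by coupling the system to an environment, applying a unitary, and discarding the environment. The size of the environment is a basic cost of simulating an open system. For a pure initial state, the least possible dimension is the Kraus rank of the channel, which is $d^2$ for a generic channel on $d$ levels [1].

A mixed initial state can lower this cost. Lloyd [2] conjectured that $d$ levels would then always be enough. Terhal, Chuang, DiVincenzo, Grassl and Smolin [3] disproved this for $d=2$, and Zalka and Rieffel [4] gave counterexamples in higher dimensions. The channels that a single mixed qubit can produce were studied further in [5]. On the basis of a computer search, the authors of [3] made the following conjecture.

> **Qutrit conjecture.** Every qubit channel can be simulated with a three-level environment.

Their data also suggested that one eigenvalue of the environment state can always be zero.

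The known positive results on this conjecture concern unital channels. The work [3] gave a qutrit construction for Pauli channels, which are the unital qubit channels up to unitary rotations [6]. With the environment required to be maximally mixed, Müller-Hermes and Perry [7] showed that four levels suffice for unital qubit channels. Bala, Parashar and Rana [8] recently reduced this to three. A maximally mixed environment produces only unital channels, so these results do not reach the general case.

Another line of work supplies classical randomness for free. Ruskai, Szarek and Werner [9] proved that every qubit channel is a mixture of two channels of Kraus rank at most two. One ancilla qubit and one random bit therefore suffice [10]; see [11], [12] for related results in higher dimensions. If the random bit is stored in the environment, however, this construction again takes four levels.

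In this work, we prove the qutrit conjecture for all qubit channels. Our approach is to choose the two constituent channels so that a Kraus operator of the first and a Kraus operator of the second have orthogonal ranges. These two operators can then use the same environment level. We reduce the existence of such a splitting to showing that a certain family of ellipsoids has a member passing through the origin.

We then turn to two further questions in [3]. The first asks whether one environment qubit per use suffices when many uses of a Pauli channel share an environment. The second asks what mixed environments can save for Weyl channels, called Heisenberg channels there.

The paper makes the following contributions.

- We prove that every qubit channel has an exact simulation with a qutrit environment whose initial state has rank at most two. The dimension three is optimal.
- We obtain a normal form for the Kraus operators of a qubit channel, from which the simulating unitary can be read off.
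- We simulate a Weyl channel on $\Delta$ levels with an environment of dimension $O(L\Delta\log^5\Delta)$, where $L$ counts the dyadic scales of its error probabilities. In particular, $n$ uses of a unital qubit channel need only $n+O(\log n)$ environment qubits.

### A. Organization and Notations

Section II sets up the model. Section III gives the construction and the main theorems, and Section IV develops the geometric argument behind them. Section V treats Weyl channels, and Section VI closes with the remaining questions. Longer proofs are in the Appendix.

We write $(\cdot)^T$ for the transpose and $(\cdot)^\dagger$ for the adjoint. The space of complex $n\times n$ matrices is $\mathbb M_n$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. The relation $X\succeq Y$ means that $X-Y$ is positive semidefinite. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, and $h\cdot\sigma=\sum_i h_i\sigma_i$ for $h\in\mathbb R^3$. Inner products are conjugate-linear in the first argument. Constants implied by $O(\cdot)$ are absolute.

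## II. System Model and Problem Formulation

### A. Mixed-Environment Model

A channel $\Phi:\mathbb M_d\to\mathbb M_d$ is a completely positive, trace-preserving map. A *simulation* of $\Phi$ with a $D$-level environment consists of a density matrix $\omega\in\mathbb M_D$ and a unitary $U$ on $\mathbb C^d\otimes\mathbb C^D$ such that

$$
\Phi(\rho)=\operatorname{Tr}_E\!\left[U(\rho\otimes\omega)U^\dagger\right]\qquad\text{for all }\rho. \tag{1}
$$

Both $U$ and $\omega$ may depend on $\Phi$. No additional randomness, measurement or reset is available.

### B. Kraus Representations

We use the following standard facts [1]. Every channel has a Kraus representation

$$
\Phi(\rho)=\sum_jK_j\rho K_j^\dagger,\qquad \sum_jK_j^\dagger K_j=I .
$$

The least number of operators is the Kraus rank. It equals the rank of the Choi matrix $[\Phi(e_ie_j^\dagger)]_{i,j}$, where $(e_i)$ is any orthonormal input basis. The operators of a shortest representation are linearly independent, and the shortest representations are exactly the unitary recombinations of any one of them.

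Suppose that a qubit channel $\Phi$ has Kraus rank four. Let $\langle\cdot,\cdot\rangle_\Phi$ be the inner product on $\mathbb M_2$ for which one shortest representation is an orthonormal basis. Then **the four-operator Kraus representations of $\Phi$ are exactly the $\Phi$-orthonormal bases of $\mathbb M_2$.**

### C. Minimum Environment Dimension Problem

Let $D(\Phi)$ be the least $D$ for which (1) can be satisfied. If $\omega=\sum_j\lambda_j|j\rangle\langle j|$, then the $D^2$ operators $\sqrt{\lambda_j}\,\langle i|U|j\rangle$ are Kraus operators of $\Phi$. A channel of Kraus rank $r$ therefore satisfies

$$
\sqrt r\le D(\Phi)\le r, \tag{2}
$$

where the upper bound uses a pure environment. The *minimum environment dimension* (MED) problem for qubits is to determine $\max_\Phi D(\Phi)$ when $d=2$. By [3] and (2), the answer is three or four.

## III. A Kraus-Splitting Approach to the MED Problem

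We first give a condition on Kraus operators that yields a qutrit simulation. We then state that every qubit channel meets this condition.

### A. Description of the Construction

Call a Kraus representation $(A,B,C,C')$ of a qubit channel a *shared-level representation* if

$$
A^\dagger B=0,\qquad A^\dagger A+C^\dagger C=\lambda I\quad\text{for some }\lambda\in[0,1]. \tag{3}
$$

Zero operators are allowed. Trace preservation then gives $B^\dagger B+C'^\dagger C'=(1-\lambda)I$.

**Lemma 1.** *A qubit channel with a shared-level representation satisfies (1) with $D=3$ and $\omega=\operatorname{Diag}(\lambda,1-\lambda,0)$.*

*Proof.* Define $V_0,V_1:\mathbb C^2\to\mathbb C^2\otimes\mathbb C^3$ by

$$
V_0\psi=A\psi\otimes|0\rangle+C\psi\otimes|1\rangle,\qquad
V_1\psi=B\psi\otimes|0\rangle+C'\psi\otimes|2\rangle .
$$

By (3),

$$
V_0^\dagger V_0=\lambda I,\qquad V_1^\dagger V_1=(1-\lambda)I,\qquad V_0^\dagger V_1=A^\dagger B=0 .
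$$

Hence there is a unitary $U$ with $\sqrt\lambda\,U(\psi\otimes|0\rangle)=V_0\psi$ and $\sqrt{1-\lambda}\,U(\psi\otimes|1\rangle)=V_1\psi$ for all $\psi$. It satisfies

$$
U(\rho\otimes\omega)U^\dagger=V_0\rho V_0^\dagger+V_1\rho V_1^\dagger ,
$$

and the partial trace of the right-hand side is $\Phi(\rho)$. ∎

### B. Existence and Optimality

The second condition in (3) can be met on its own by [9]. The difficulty is to meet both conditions at once.

**Theorem 1.** *Every qubit channel has a shared-level representation.*

Section IV describes the argument, which is completed in Appendix D. Combining Theorem 1 with Lemma 1 and the counterexample of [3] solves the MED problem.

**Theorem 2.** *Every qubit channel can be simulated exactly with a qutrit environment whose initial state has rank at most two. Consequently,*

$$
\max_{\Phi:\,\mathbb M_2\to\mathbb M_2}D(\Phi)=3 .
$$

The maximum is attained by every channel of Kraus rank three. To see this, recall that a two-qubit unitary has operator Schmidt rank $1$, $2$ or $4$ [13]. If a qubit environment has full rank, the Kraus rank in (1) equals this Schmidt rank. If it is pure, the Kraus rank is at most two. Compare the lower bound for maximally mixed environments in [7].

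## IV. An Ellipsoid Deformation Argument

Throughout this section, $\Phi$ is a qubit channel of Kraus rank four. Orthogonality and normalization of operators refer to $\langle\cdot,\cdot\rangle_\Phi$. Channels of smaller rank will follow by compactness.

### A. A Connected Family of Ellipsoids

For $K\in\mathbb M_2$, put

$$
\beta(K)=\big(\operatorname{Tr}(\sigma_iK^\dagger K)\big)_{i=1}^3\in\mathbb R^3 .
$$

The matrix $A^\dagger A+C^\dagger C$ is a multiple of $I$ exactly when $\beta(A)+\beta(C)=0$. We impose the first condition of (3) from the outset by working on the compact set

$$
\mathcal P=\{(A,B):\ A,B\text{ are orthonormal and }A^\dagger B=0\}.
$$

For $(A,B)\in\mathcal P$, define

$$
\mathcal E(A,B)=\{\beta(A)+\beta(C):\ C\text{ is a unit vector in }\{A,B\}^\perp\}.
$$

If $0\in\mathcal E(A,B)$, then completing the corresponding $A,B,C$ to an orthonormal basis gives a shared-level representation.

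To describe $\mathcal E(A,B)$, choose an orthonormal basis $C_0,C_1$ of $\{A,B\}^\perp$. For $C=u_0C_0+u_1C_1$, we have $\beta_i(C)=u^\dagger Q_iu$, where $Q_i$ is the Hermitian matrix with entries $(Q_i)_{jk}=\operatorname{Tr}(\sigma_iC_j^\dagger C_k)$. Writing $uu^\dagger=(I+s\cdot\sigma)/2$ gives

$$
\mathcal E(A,B)=\{z+Ms:\ s\in\mathbb R^3,\ |s|=1\}, \tag{4}
$$

where

$$
z_i=\beta_i(A)+\tfrac12\operatorname{Tr}Q_i,\qquad M_{ij}=\tfrac12\operatorname{Tr}(Q_i\sigma_j).
$$

If $M$ is invertible, this set is the surface of an ellipsoid. If $M$ is singular, we call it *flat*. A flat ellipsoid equals its convex hull, because any $s$ in the unit ball can be moved to the unit sphere along $\ker M$.

**Proposition 1.** *The set $\mathcal P$ is connected.*

Appendix A contains the proof.

### B. An Enclosing Ellipsoid and a Flat Ellipsoid

An ellipsoid that encloses the origin cannot become flat without passing through the origin. This principle is familiar from convexity proofs for the joint numerical range of three Hermitian matrices; see Au-Yeung and Poon [14]. Here the deformation must preserve $A^\dagger B=0$, and both endpoints must be found inside $\mathcal P$. The next two results supply them.

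**Proposition 2.** *There is a pair $(A,B)\in\mathcal P$ with $0\in\operatorname{conv}\mathcal E(A,B)$.*

The pair comes from an input state whose output is as pure as possible. This extremal choice bounds the eigenvalues of a Schur complement of the Choi matrix, and those bounds place the origin on a chord of the ellipsoid. The details are in Appendix B.

**Proposition 3.** *There is a pair $(A,B)\in\mathcal P$ for which $\mathcal E(A,B)$ is flat.*

Here $A$ is obtained from a root of a binary quartic, and $B$ from the intermediate value theorem. See Appendix C.

## V. Extension: Weyl Channels and Shared Environments

We now consider $n$ systems of dimension $d\ge2$, with total dimension $\Delta=d^n$. Let $\mathbb G=\mathbb Z_d^{2n}$. The Weyl operators $W_g$, $g\in\mathbb G$, are the tensor products of the matrices $\mathsf X^a\mathsf Z^b$, where $\mathsf X$ and $\mathsf Z$ are the shift and clock matrices. They are unitary, and $W_g^\dagger W_{g'}$ is a unimodular multiple of $W_{g'-g}$. A *Weyl channel* has the form

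$$
\Phi(\rho)=\sum_{g\in\mathbb G}\pi_gW_g\rho W_g^\dagger
$$

for a probability vector $\pi$. Let $L(\pi)$ be the number of intervals $(2^{-j-1},2^{-j}]$, $j\ge0$, that contain some $\pi_g$.

We express the simulation problem as a semidefinite feasibility problem in which the rank of a solution is the environment dimension. The Barvinok–Pataki bound [15], [16], which depends only on the number of constraints, is too weak for our purpose. We use a bound that takes their distribution into account.

**Lemma 2.** *Let $A_1,\dots,A_m\in\mathbb M_N$ be Hermitian and orthonormal in the trace inner product. Suppose that $\|\sum_iA_i^2\|\le\Lambda$, where $\Lambda\ge1$. Then there is $X\succeq0$ such that*

$$
\operatorname{Tr}(A_iX)=\operatorname{Tr}A_i\quad(1\le i\le m),\qquad
\operatorname{rank}X=O\big(\Lambda\log^3(2N)\big).
$$

The use of $\|\sum_iA_i^2\|$ as a criterion for solving quadratic equations is due to Barvinok and Rudelson [17]. Appendix E proves the version needed here. It cancels residuals by successive random samples, as in Gross's golfing scheme [18], and finishes with an exact correction. Applying the lemma gives the following result.

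**Theorem 3.** *Every Weyl channel on $\Delta$ levels satisfies*

$$
D(\Phi)=O\big(L(\pi)\,\Delta\log^5\Delta\big).
$$

*If all $\pi_g$ are positive, then $D(\Phi)\ge\Delta$.*

The proof, in Appendix F, divides the errors into a small number of sets on which the constraints are evenly spread.

For the $n$th tensor power of a Weyl channel on $d$ levels, the probability of an error string depends only on how often each of the $d^2$ errors occurs. Hence $L(\pi)\le(n+1)^{d^2-1}$. Also, unitary rotations of the input and output do not change $D(\Phi)$. We obtain the following consequence.

**Corollary 1.** *Every Weyl channel $\Phi$ on $d$ levels satisfies*

$$
\limsup_{n\to\infty}\frac1n\log_2D(\Phi^{\otimes n})\le\log_2d .
$$

*If $\Phi$ has full Kraus rank, the limit exists and equals $\log_2d$. Every unital qubit channel satisfies $D(\Phi^{\otimes n})=O(n^82^n)$.*

Thus the cost of $\log_2 3$ qubits per use, obtained by repeating the construction of [3], drops asymptotically to at most one qubit per use, with no simulation error.

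## VI. Conclusion

We have proved the qutrit conjecture of Terhal, Chuang, DiVincenzo, Grassl and Smolin, together with its rank-two refinement. We have also shown that one environment qubit per use is asymptotically sufficient for the exact simulation of unital qubit channels.

The second result concerns the rate. It does not decide whether exactly $n$ qubits suffice for $n$ uses, and it does not cover nonunital channels. We also do not know whether the factor $L(\pi)$ in Theorem 3 can be removed.

## Appendix

### A. Proof of Proposition 1

We use an elementary fact from topology.

**Lemma 3.** *Let $f:\mathcal X\to\mathcal Y$ be a continuous surjection between compact metric spaces. If $\mathcal Y$ and all fibers of $f$ are connected, then $\mathcal X$ is connected.*

*Proof.* Suppose that $\mathcal X$ is the union of two disjoint nonempty closed sets. Each fiber lies in one of them. Their images are therefore disjoint nonempty compact sets covering $\mathcal Y$, a contradiction. ∎

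If $(A,B)\in\mathcal P$, then $A$ and $B$ are nonzero and $A^\dagger B=0$. So $A$ has rank one. Let $\mathcal Y$ be the set of rank-one matrices of unit $\Phi$-norm. It is compact. It is also connected, being the image of $(\mathbb C^2\setminus\{0\})^2$ under $(x,a)\mapsto xa^T/\|xa^T\|_\Phi$.

For $A\in\mathcal Y$, the complex space $\{B:A^\dagger B=0\}$ has dimension two. The further equation $\langle A,B\rangle_\Phi=0$ leaves a complex subspace of dimension one or two. The fiber of $(A,B)\mapsto A$ is the unit sphere of this subspace, which is nonempty and connected. Lemma 3 applies. ∎

### B. Proof of Proposition 2

*Step 1: Choice of bases.* Choose unit vectors $e_0,f_0$ that maximize $f^\dagger\Phi(ee^\dagger)f$ over all unit vectors $e,f$. Call the maximum $p$, and put $q=1-p$. Complete them to orthonormal bases $e_0,e_1$ and $f_0,f_1$. Then

$$
\Phi(e_0e_0^\dagger)=pf_0f_0^\dagger+qf_1f_1^\dagger ,
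$$

and $p\ge q>0$ because the Choi matrix is positive definite. The output of every pure state has trace one and largest eigenvalue at most $p$. Its other eigenvalue is therefore at least $q$, so

$$
\Phi(\psi\psi^\dagger)\succeq q|\psi|^2I\qquad\text{for all }\psi\in\mathbb C^2. \tag{5}
$$

Write $\Theta=\Phi(e_1e_0^\dagger)$ and $\tau=\Phi(e_1e_1^\dagger)$. The Hermitian form $\psi\mapsto f_0^\dagger\Phi(\psi\psi^\dagger)f_0$ is maximized on the unit sphere at $e_0$. Its off-diagonal coefficient $f_0^\dagger\Theta f_0$ therefore vanishes. Since $\operatorname{Tr}\Theta=0$, we get

$$
\Theta=bf_1f_0^\dagger+cf_0f_1^\dagger
$$

for some $b,c\in\mathbb C$.

*Step 2: A Kraus representation.* The Schur complement of the block $\Phi(e_0e_0^\dagger)$ in the Choi matrix is

$$
S=\tau-\frac{|c|^2}{q}f_0f_0^\dagger-\frac{|b|^2}{p}f_1f_1^\dagger\succ0 .
$$

Write $S=\alpha xx^\dagger+\alpha'yy^\dagger$ with $x,y$ orthonormal, and define

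$$
\begin{aligned}
A&=\sqrt\alpha\,xe_1^\dagger, & C_0&=\sqrt p\,f_0e_0^\dagger+\frac b{\sqrt p}f_1e_1^\dagger,\\
B&=\sqrt{\alpha'}\,ye_1^\dagger, & C_1&=\sqrt q\,f_1e_0^\dagger+\frac c{\sqrt q}f_0e_1^\dagger .
\end{aligned}
$$

Evaluating on the four matrices $e_ie_j^\dagger$ shows that these are Kraus operators of $\Phi$. They therefore form a $\Phi$-orthonormal basis. Also $A^\dagger B=0$, so $(A,B)\in\mathcal P$.

Put

$$
m_0=p-\frac{|b|^2}{p},\qquad m_1=q-\frac{|c|^2}{q}.
$$

Since $\operatorname{Tr}\tau=1=p+q$, we have

$$
\alpha+\alpha'=m_0+m_1. \tag{6}
$$

For $j=0,1$, the matrix $A^\dagger A+C_j^\dagger C_j$ is diagonal in the basis $e_0,e_1$. Its first diagonal entry minus its second is $m_j-\alpha$. Consequently,

$$
\beta(A)+\beta(C_j)=(m_j-\alpha)\,\beta(e_0e_0^\dagger). \tag{7}
$$

It remains to prove $m_1\le\alpha\le m_0$.

*Step 3: The eigenvalue bound.* Let $v=v_0f_0+v_1f_1$ with $v_0\ne0$. Applying (5) to $\psi=\zeta e_0+e_1$ gives

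$$
v^\dagger(\tau-qI)v+(p-q)|\zeta|^2|v_0|^2+2\operatorname{Re}\big(\bar\zeta\,v^\dagger\Theta v\big)\ge0 .
$$

Moreover,

$$
|v^\dagger\Theta v|=|b\bar v_1v_0+c\bar v_0v_1|\ge(|b|-|c|)\,|v_0||v_1| .
$$

Let $t=|b|/p$. Take $|\zeta|=t|v_1|/|v_0|$, and choose the phase of $\zeta$ so that $\bar\zeta\,v^\dagger\Theta v$ is real and nonpositive. Then

$$
\begin{aligned}
v^\dagger(\tau-qI)v
&\ge\big[(2t|b|-pt^2)-(2t|c|-qt^2)\big]|v_1|^2\\
&\ge\left(\frac{|b|^2}{p}-\frac{|c|^2}{q}\right)|v_1|^2 .
\end{aligned}
$$

The last step uses $2t|c|-qt^2\le|c|^2/q$. By continuity, the resulting inequality also holds when $v_0=0$. Hence

$$
S-m_1I=\tau-qI-\left(\frac{|b|^2}{p}-\frac{|c|^2}{q}\right)f_1f_1^\dagger\succeq0 .
$$

Thus $\alpha,\alpha'\ge m_1$, and (6) gives $\alpha\le m_0$. By (7), the origin lies on the segment joining two points of $\mathcal E(A,B)$. ∎

### C. Proof of Proposition 3

*Step 1: Choice of $A$.* For $x=(x_1,x_2)^T\in\mathbb C^2$, put $\tilde x=(-\bar x_2,\bar x_1)^T$, so that $x^\dagger\tilde x=0$. Let $\varepsilon_1,\varepsilon_2$ be the standard basis, and define the $2\times2$ matrix

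$$
F(x)_{jk}=\big\langle\tilde x\varepsilon_j^T,\ x\varepsilon_k^T\big\rangle_\Phi .
$$

The inner product is conjugate-linear in its first argument, and $\tilde x$ is conjugate-linear in $x$. Each entry of $F(x)$ is therefore a homogeneous quadratic polynomial in $x_1,x_2$, with no conjugates. So $\det F(x)$ is a binary quartic, possibly zero, and it vanishes at some $x\ne0$.

Fix such an $x$. Choose $a\in\ker F(x)$ so that $A=xa^T$ has unit $\Phi$-norm. Then $A$ is $\Phi$-orthogonal to the whole two-dimensional space

$$
\mathcal G=\{\tilde xb^T:b\in\mathbb C^2\}=\{B:A^\dagger B=0\}.
$$

Let $C_0$ be a unit vector orthogonal to both $A$ and $\mathcal G$.

*Step 2: Choice of $B$.* For $h\in\mathbb R^3$, consider the Hermitian form

$$
q_h(K,K')=\operatorname{Tr}\big((h\cdot\sigma)K^\dagger K'\big),
$$

which satisfies $q_h(K,K)=h\cdot\beta(K)$. Define the compact set

$$
\mathcal N=\{(h,C_1):\ |h|=1,\ C_1\in\mathcal G,\ \|C_1\|_\Phi=1,\ q_h(C_0,C_1)=0\}.
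$$

Its fiber over each $h$ is the unit sphere of a nonzero complex subspace. By Lemma 3, $\mathcal N$ is connected.

The map $(h,C_1)\mapsto(-h,C_1)$ preserves $\mathcal N$ and reverses the sign of the continuous real function

$$
q_h(C_1,C_1)-q_h(C_0,C_0).
$$

This function therefore vanishes at some $(h,C_1)\in\mathcal N$.

Choose a unit vector $B\in\mathcal G$ orthogonal to this $C_1$. Then $(A,B)\in\mathcal P$, and $C_0,C_1$ is an orthonormal basis of $\{A,B\}^\perp$. In this basis, $q_h$ is a multiple of the identity. Hence $h\cdot\beta(C)$ is constant on the unit sphere of $\{A,B\}^\perp$. In (4), this says $h^TM=0$, so $M$ is singular. ∎

### D. Proof of Theorem 1

First let $\Phi$ have Kraus rank four. Suppose, for a contradiction, that

$$
0\notin\mathcal E(A,B)\qquad\text{for all }(A,B)\in\mathcal P. \tag{8}
$$

Define

$$
\mathcal I=\{(A,B)\in\mathcal P:\ 0\in\operatorname{conv}\mathcal E(A,B)\}.
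$$

Near any point of $\mathcal P$, the basis $C_0,C_1$ can be chosen continuously. The data $z,M$ in (4) are then continuous. Membership in $\mathcal I$ means that $z+Ms=0$ for some $s$ in the closed unit ball. Since the ball is compact, $\mathcal I$ is closed.

A flat ellipsoid equals its convex hull, so (8) shows that no pair in $\mathcal I$ has a flat ellipsoid. Using (8) again, a pair lies in $\mathcal I$ exactly when $M$ is invertible and $|M^{-1}z|<1$. Hence $\mathcal I$ is also open.

By Proposition 2, $\mathcal I$ is nonempty. By Proposition 3, it is not all of $\mathcal P$. This contradicts Proposition 1. Thus (8) is false, and $\Phi$ has a shared-level representation.

For the general case, the quadruples satisfying (3) and the trace-preserving condition form a compact set. The channels they represent therefore form a closed set. Channels of Kraus rank four are dense, as one sees by mixing with the completely depolarizing channel. So this closed set contains every qubit channel. ∎

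### E. Proof of Lemma 2

Let $\ell=\log(2N)$ and $R=\lceil c_0\Lambda\ell^2\rceil$, where $c_0$ is a sufficiently large absolute constant. If $R>N$, take $X=I$. We may thus assume $\Lambda\le R\le N$. Note also that $m\le N^2$. Write

$$
P(X)=\sum_i\operatorname{Tr}(A_iX)A_i .
$$

We use the following consequence of [19, Theorem 4.1.1]. If a $p\times q$ matrix $Z$ is a linear combination of fixed matrices with independent standard real Gaussian coefficients, then

$$
\mathbb E\|Z\|^2\le2\big(1+\log(p+q)\big)\max\big\{\|\mathbb EZZ^\dagger\|,\ \|\mathbb EZ^\dagger Z\|\big\}. \tag{9}
$$

All matrices below have dimensions polynomial in $N$, so the logarithmic factor is $O(\ell)$.

*Step 1: Two sampling estimates.* Fix $0\preceq\Sigma\preceq2I$. Let $Y\in\mathbb C^{N\times R}$ have independent circular complex Gaussian columns with covariance $\Sigma/R$. Define

$$
T(Y)=[\operatorname{vec}(A_1Y)\ \cdots\ \operatorname{vec}(A_mY)],\qquad
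S(Y)=[A_1Y\ \cdots\ A_mY].
$$

Abbreviate these to $T$ and $S$. Orthonormality of the $A_i$ gives

$$
\begin{aligned}
\mathbb ET^\dagger T&=[\operatorname{Tr}(A_iA_j\Sigma)]_{i,j}\preceq2I, &
\mathbb ESS^\dagger&=\sum_iA_i\Sigma A_i\preceq2\Lambda I,\\
\mathbb ETT^\dagger&=\tfrac1R\,I_R\otimes\mathbb ESS^\dagger\preceq\tfrac{2\Lambda}RI, &
\mathbb ES^\dagger S&=\tfrac1R\,\mathbb ET^\dagger T\otimes I_R\preceq\tfrac2RI .
\end{aligned}
$$

By (9),

$$
\mathbb E\|T\|^2=O(\ell),\qquad \mathbb E\|S\|^2=O(\Lambda\ell). \tag{10}
$$

Let $Y'$ be an independent copy of $Y$, and let $\Psi$ be a linear map that preserves adjoints. The pair $(Y\pm Y')/\sqrt2$ has the same law as $(Y,Y')$. Together with Jensen's inequality, this gives the usual decoupling bound

$$
\mathbb E\|\Psi(YY^\dagger-\Sigma)\|
\le\mathbb E\|\Psi(YY^\dagger-Y'Y'^\dagger)\|
\le2\,\mathbb E\|\Psi(Y'Y^\dagger)\|. \tag{11}
$$

First take $\Psi=P$. Then $Z=P(Y'Y^\dagger)=\sum_i\xi_iA_i$, where $\xi=T^\dagger\operatorname{vec}Y'$. Conditional on $Y$, the covariance of $\xi$ is at most $(2\|T\|^2/R)I$. Both conditional second moments in (9) thus have norm at most $2\Lambda\|T\|^2/R$. By (9)–(11),

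$$
\mathbb E\|P(YY^\dagger-\Sigma)\|=O\big(\ell\sqrt{\Lambda/R}\big). \tag{12}
$$

Next take $\Psi(X)=[\operatorname{Tr}(A_iA_jX)]_{i,j}$. Then $Z=\Psi(Y'Y^\dagger)=T^\dagger T(Y')$, and

$$
\mathbb E[ZZ^\dagger\mid Y]\preceq\frac{2\Lambda}{R}\|T\|^2I .
$$

For $u\in\mathbb C^m$, put $A(u)=\sum_ju_jA_j$. Since $\|A(u)\|_F=|u|$,

$$
\mathbb E\big[|Zu|^2\mid Y\big]
\le\frac2R\sum_i\|A(u)^\dagger A_iY\|_F^2
\le\frac2R\|S\|^2|u|^2 .
$$

Applying (9)–(11) again gives

$$
\mathbb E\|T^\dagger T-\mathbb ET^\dagger T\|=O\big(\ell\sqrt{\Lambda/R}\big). \tag{13}
$$

Choose $c_0$ so that the expectations in (12) and (13) are at most $1/8$.

*Step 2: Cancelling the residual.* Start with $\Sigma_0=I$. In this case $\mathbb ET^\dagger T=I$ and $\mathbb E\operatorname{Tr}(YY^\dagger)=N$. By Markov's inequality and a union bound, there is $Y_0$ such that $Q=Y_0Y_0^\dagger$ satisfies

$$
\|P(Q-I)\|\le\tfrac12,\qquad T(Y_0)^\dagger T(Y_0)\succeq\tfrac12I,\qquad \operatorname{Tr}Q\le4N. \tag{14}
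$$

Suppose that $E_t=P(Y_tY_t^\dagger-\Sigma_t)$ has norm at most $1/2$. Put $\Sigma_{t+1}=I-2E_t$, which lies between $0$ and $2I$. By (12), we can choose $Y_{t+1}$ so that $\|E_{t+1}\|\le1/2$.

Since $P(Y_tY_t^\dagger-I)=E_t-2E_{t-1}$ for $t\ge1$, the weighted sum telescopes:

$$
\sum_{t=0}^s2^{-t}P(Y_tY_t^\dagger-I)=2^{-s}E_s. \tag{15}
$$

Take $s=\lceil\log_2(16N^{3/2})\rceil$. The right-hand side then has Frobenius norm at most $1/(16N)$.

*Step 3: Exact correction.* On the real span of the $A_i$, define $\mathcal L(H)=P(HQ+QH)$. By (14),

$$
\operatorname{Tr}\big(H\mathcal L(H)\big)=2\|HY_0\|_F^2\ge\|H\|_F^2 .
$$

Thus $\mathcal L$ is invertible, and its inverse does not increase the Frobenius norm. Also $\|P(HQH)\|_F\le4N\|H\|_F^2$. The continuous map

$$
H\longmapsto-\mathcal L^{-1}\big(2^{-s}E_s+P(HQH)\big)
$$

therefore sends the Frobenius ball of radius $1/(8N)$ into itself. By Brouwer's theorem, it has a fixed point $H$. Set

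$$
X=\Big(\sum_{t=0}^s2^{-t}\Big)^{-1}\Big[(I+H)Q(I+H)+\sum_{t=1}^s2^{-t}Y_tY_t^\dagger\Big].
$$

Then $X\succeq0$. By (15) and the fixed-point equation, $P(X-I)=0$. Finally, $\operatorname{rank}X\le(s+1)R=O(\Lambda\ell^3)$. ∎

### F. Proof of Theorem 3

The Weyl operators are linearly independent, so the lower bound follows from (2). We prove the upper bound.

*Step 1: Dividing the errors.* For $\mathcal T\subseteq\mathbb G$, let $N_h(\mathcal T)$ be the number of pairs $(g,g')\in\mathcal T^2$ with $g'-g=h$. For $g\in\mathcal T$, put

$$
\eta_{\mathcal T}(g)=\sum_{g'\in\mathcal T}\frac1{N_{g'-g}(\mathcal T)},\qquad \mu=1+2\log\Delta .
$$

We claim that every nonempty $\mathcal U\subseteq\mathbb G$ contains a set $\mathcal T$ with $|\mathcal T|\ge|\mathcal U|/2$ and

$$
\eta_{\mathcal T}(g)\le\frac{2\mu\Delta^2}{|\mathcal T|}\qquad\text{for all }g\in\mathcal T. \tag{16}
$$

Start with $\mathcal T=\mathcal U$. Repeatedly delete an element with $\eta_{\mathcal T}(g)>2\mu\Delta^2/|\mathcal U|$, for as long as one exists. The nonnegative potential

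$$
\sum_{h\in\mathbb G}\ \sum_{j=1}^{N_h(\mathcal T)}\frac1j
$$

is initially at most $\mu\Delta^2$. Deleting $g$ lowers each of the counts $N_{g'-g}(\mathcal T)$, $g'\in\mathcal T$, by at least one. It therefore lowers the potential by at least $\eta_{\mathcal T}(g)$. So at most $|\mathcal U|/2$ deletions occur, which proves the claim.

Divide the support of $\pi$ into its $L(\pi)$ dyadic classes, and apply the claim repeatedly to what remains of each class. This partitions the support into $O(L(\pi)\log\Delta)$ sets. Each satisfies (16), and the probabilities within each set differ by a factor of at most two.

The channel $\Phi$ is a convex combination of the corresponding channels

$$
\Phi_{\mathcal T}(\rho)=\sum_{g\in\mathcal T}w_gW_g\rho W_g^\dagger,\qquad
w_g=\frac{\pi_g}{\sum_{g'\in\mathcal T}\pi_{g'}} .
$$

Taking direct sums of the environments, of their weighted states and of the unitaries shows that $D(\Phi)\le\sum_{\mathcal T}D(\Phi_{\mathcal T})$. It therefore suffices to prove

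$$
D(\Phi_{\mathcal T})=O(\Delta\log^4\Delta). \tag{17}
$$

Let $r=|\mathcal T|$. If $r\le\Delta$, this follows from (2). Assume $r>\Delta$, and put $k=\lceil r/\Delta\rceil$. Then $k\le2r/\Delta$ and $rk\le\Delta^3$.

*Step 2: The semidefinite constraints.* For $h\in\mathcal T-\mathcal T$, define $J_h\in\mathbb M_r$, with rows and columns indexed by $\mathcal T$, by

$$
\sqrt{w_gw_{g'}}\,W_g^\dagger W_{g'}=\overline{J_h(g,g')}\,W_h\qquad\text{when }g'-g=h,
$$

and $J_h(g,g')=0$ otherwise. These matrices have disjoint supports. Each has at most one nonzero entry in any row or column. Moreover, $J_h^\dagger$ is a scalar multiple of $J_{-h}$.

Let $\mathcal S_0$ be their span, and let $\mathbb M_k^0$ be the space of traceless matrices. The space

$$
\mathcal S=(\mathbb M_r\otimes I_k)\oplus(\mathcal S_0\otimes\mathbb M_k^0)
$$

is an orthogonal sum, is closed under adjoints, and contains $\mathcal S_0\otimes\mathbb M_k$.

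For a matrix space $\mathcal V$, put $\Omega(\mathcal V)=\sum_aB_aB_a^\dagger$, where $(B_a)$ is an orthonormal basis in the trace inner product. This does not depend on the basis. The matrix $\Omega(\mathcal S_0)$ is diagonal, and by (16) its $g$th entry is

$$
\sum_{g'\in\mathcal T}\frac{w_gw_{g'}}{\|J_{g'-g}\|_F^2}\le4\eta_{\mathcal T}(g)\le\frac{8\mu\Delta^2}{r}.
$$

Consequently,

$$
\Omega(\mathcal S)=\frac rkI+\Big(k-\frac1k\Big)\Omega(\mathcal S_0)\otimes I_k\preceq17\mu\Delta\,I .
$$

Apply Lemma 2 to a Hermitian orthonormal basis of $\mathcal S$. We obtain $X\succeq0$ with $X-I\perp\mathcal S$ and with rank $D=O(\Delta\log^4\Delta)$. Factor its $k\times k$ blocks as

$$
X_{gg'}=F_g^\dagger F_{g'},\qquad F_g\in\mathbb C^{D\times k}.
$$

*Step 3: The simulation.* Define $V=\sum_{g\in\mathcal T}\sqrt{w_g}\,W_g\otimes F_g$. Then

$$
V^\dagger V=\sum_hW_h\otimes\sum_{g,g'}\overline{J_h(g,g')}\,X_{gg'} .
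$$

Since $X-I\perp\mathcal S_0\otimes\mathbb M_k$, we may replace $X$ by $I$ in this expression. The result is $\sum_gw_gW_g^\dagger W_g\otimes I_k=I$. Thus $V$ is an isometry. In particular $k\le D$, and $V$ extends to a unitary on $\mathbb C^\Delta\otimes\mathbb C^D$.

Since $X-I\perp\mathbb M_r\otimes I_k$, we also have $\operatorname{Tr}X_{gg'}=k\delta_{gg'}$. Hence

$$
\operatorname{Tr}_E\!\left[V\Big(\rho\otimes\frac{I_k}{k}\Big)V^\dagger\right]
=\sum_{g,g'}\sqrt{w_gw_{g'}}\,\frac{\operatorname{Tr}X_{gg'}}{k}\,W_{g'}\rho W_g^\dagger
=\Phi_{\mathcal T}(\rho).
$$

This is a simulation with environment state $(I_k/k)\oplus0$ on $\mathbb C^D$, which proves (17). ∎

## References

[1] M.-D. Choi, "Completely positive linear maps on complex matrices," *Linear Algebra Appl.*, vol. 10, pp. 285–290, 1975.

[2] S. Lloyd, "Universal quantum simulators," *Science*, vol. 273, pp. 1073–1078, 1996.

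[3] B. M. Terhal, I. L. Chuang, D. P. DiVincenzo, M. Grassl, and J. A. Smolin, "Simulating quantum operations with mixed environments," *Phys. Rev. A*, vol. 60, p. 881, 1999; arXiv:quant-ph/9806095.

[4] C. Zalka and E. Rieffel, "Quantum operations that cannot be implemented using a small mixed environment," *J. Math. Phys.*, vol. 43, 2002; arXiv:quant-ph/0111084.

[5] G. Narang and Arvind, "Simulating a single qubit channel using a mixed state environment," *Phys. Rev. A*, vol. 75, 032305, 2007.

[6] C. King and M. B. Ruskai, "Minimal entropy of states emerging from noisy quantum channels," *IEEE Trans. Inf. Theory*, vol. 47, pp. 192–209, 2001.

[7] A. Müller-Hermes and C. Perry, "All unital qubit channels are 4-noisy operations," *Lett. Math. Phys.*, vol. 109, 2019; arXiv:1802.01337.

[8] I. Bala, P. Parashar, and S. Rana, "Unital qubit channels are 3-noisy," arXiv:2611.03894, 2026.

[9] M. B. Ruskai, S. Szarek, and E. Werner, "An analysis of completely-positive trace-preserving maps on $\mathcal M_2$," *Linear Algebra Appl.*, vol. 347, pp. 159–187, 2002.

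[10] D.-S. Wang, D. W. Berry, M. C. de Oliveira, and B. C. Sanders, "Solovay–Kitaev decomposition strategy for single-qubit channels," *Phys. Rev. Lett.*, vol. 111, 130504, 2013.

[11] F. Ticozzi and L. Viola, "Quantum and classical resources for unitary design of open-system evolutions," *Quantum Sci. Technol.*, vol. 2, 2017; arXiv:1704.01486.

[12] M. Kotowski and M. Kotowski, "Randomized simulation of quantum channels using small ancilla," arXiv:2606.08784, 2026.

[13] W. Dür, G. Vidal, and J. I. Cirac, "Optimal conversion of nonlocal unitary operations," *Phys. Rev. Lett.*, vol. 89, 057901, 2002.

[14] Y.-H. Au-Yeung and Y.-T. Poon, "A remark on the convexity and positive definiteness concerning Hermitian matrices," *Southeast Asian Bull. Math.*, vol. 3, pp. 85–92, 1979.

[15] A. Barvinok, "Problems of distance geometry and convex properties of quadratic maps," *Discrete Comput. Geom.*, vol. 13, pp. 189–202, 1995.

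[16] G. Pataki, "On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues," *Math. Oper. Res.*, vol. 23, pp. 339–358, 1998.

[17] A. Barvinok and M. Rudelson, "When a system of real quadratic equations has a solution," *Adv. Math.*, vol. 403, 108391, 2022.

[18] D. Gross, "Recovering low-rank matrices from few coefficients in any basis," *IEEE Trans. Inf. Theory*, vol. 57, pp. 1548–1566, 2011.

[19] J. A. Tropp, "An introduction to matrix concentration inequalities," *Found. Trends Mach. Learn.*, vol. 8, pp. 1–230, 2015.
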